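\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\nabla}
\newcommand{\DG}{\nabla^{\Gamma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pM}{{\partial M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Unit density flow and Young's law]{Unit density mean curvature flow with prescribed contact angle and the validity of Young's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

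\begin{document}

\begin{abstract}
We construct a global Brakke flow with prescribed contact angle from every set of finite perimeter in a bounded $C^2$ container. The angle may vary along the wall and take any value in $[0,\pi]$, and the varifolds of the flow are exactly the free and the wetted boundary of the evolving set. For a smooth wall and a smooth angle in $(0,\pi)$, the flow of almost every level set of a smooth function obeys Young's law classically: at almost every time, almost every contact point is a smooth point of the flow, and these points carry the whole boundary force. The main ingredients are a monotone selection among limits of the elliptic regularization and an $L^q$ estimate of the second fundamental form up to the wall.
\end{abstract}

\maketitle

\section{Introduction}
A family of hypersurfaces is a mean curvature flow (MCF) if its normal velocity is its mean curvature. Suppose that the hypersurfaces bound regions $E_t$ in a container $M$, and that wetting the wall costs $\cos\theta$ per unit area. They should then meet the wall at the angle $\theta$, which is Young's law. Since the surfaces may pinch or collide with the wall, a global solution has to be a weak one, and it is not clear that Young's law survives.

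Kagaya and Tonegawa \cite{KT} expressed the contact angle condition through the first variation of a pair of varifolds, one in the container and one on the wall. In this framework, Tashiro \cite[Theorem 2.7]{T} constructed a Brakke flow from every set of finite perimeter, for a constant angle and a $C^3$ wall. His theorem leaves two questions open. First, the energy measure of the flow is only known to dominate that of $E_t$, so there may be multiple sheets, hidden boundaries or extra mass on the wall. Second, the variational condition does not determine the angle, even at unit density. For example, an equilateral triangle inscribed in a disc satisfies it for every $\theta$, with zero curvature and empty wetted region. The boundary regularity theorems for varifolds of De Masi, Edelen, Gasparetto and Li \cite{DEGL} and of Wang \cite{W} assume closeness to a capillary half-plane of multiplicity one, and the construction in \cite{T} does not supply such points. We address both questions. Roughly, the result is as follows.

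\begin{theorem*}
Let $M$ be a compact $C^2$ domain and let $\cos\theta:\pM\to[-1,1]$ be Lipschitz. Every set of finite perimeter $E_0\subset M$ has an evolution $\{E_t\}_{t\ge0}$ whose free and wetted boundaries, counted once, form a Brakke flow with contact angle $\theta$.

Suppose moreover that $\pM$, $\theta\in(0,\pi)$ and $u_0:M\to\R$ are smooth, and let $E_0=\{u_0>s\}$. For almost every $s$, the second fundamental form of the flow is in $L^q$ up to the wall for all $q<2$, and at almost every time the flow is smooth, with angle $\theta$, near $\Hs^{n-1}$-almost every contact point.
\end{theorem*}

The precise statements are in Section \ref{sec:main}. We do not know whether the second part holds for every initial set. For arbitrary initial sets we obtain the boundary condition only in the variational and viscosity senses.

We recall some related results. Without a wall, Ilmanen \cite{I} obtained unit density Brakke flows under a non-fattening hypothesis. Evans and Spruck \cite{ES} obtained them for almost every level set of the level set flow, and Ullrich and Laux \cite{UL} showed that these level sets are BV solutions. For the right angle, see Edelen \cite{E} and Aimi \cite{A}. For other angles, Bellettini and Kholmatov \cite{BK} and Hensel and Laux \cite{HL} constructed distributional solutions under an assumption of energy convergence. The viscosity theory is due to Barles \cite{Ba} and Ishii and Sato \cite{IS}, and Eto and Jang \cite{EJ} recently proved that a minimizing movement scheme converges to the viscosity solution in any smooth bounded domain. A varifold formulation that records the angle at the boundary was studied by Wang and Zhang \cite{WZ}.

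There are two key elements in the proof. Ilmanen \cite{I} observed that excess mass can be removed by restarting the flow, provided that restarting does not change the sets. We arrange this without uniqueness, by selecting a semigroup in the spirit of Perron's method. The second element is a curvature estimate for the graphical approximation of Evans and Spruck. The reciprocal of the gradient is a positive Jacobi field (compare \cite{CM}), and as in \cite{FS} such a field controls the second fundamental form. To handle the moving contact line we integrate the auxiliary function of the capillary gradient estimates \cite{G,GM} against the capillary energy. We also use the compensated compactness argument of \cite{ES} and adapt White's regularity argument \cite{Wh}, a possibility suggested in \cite{T}.

Section \ref{sec:pre} contains the definitions and the main results. Section \ref{sec:cpt} introduces a compact class of relaxed flows. In Section \ref{sec:ell} we prove the existence theorem. Section \ref{sec:est} contains the estimates for the graphical approximation, and Section \ref{sec:young} the proof of Young's law.

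\section{Preliminaries and main results}\label{sec:pre}
\subsection{Basic notation}
Let $n\ge1$ and let $M\subset\R^{n+1}$ be a compact domain with $C^2$ boundary and outer unit normal $N$. Let $\theta:\pM\to[0,\pi]$ be such that $a=\cos\theta$ is Lipschitz. Some results require the stronger assumption
\begin{equation}\label{S}\tag{S}
\pM\text{ and }a\text{ are of class }C^\infty,\quad\text{and}\quad |a|<1.
\end{equation}
Fix a Lipschitz vector field $b$ on $M$, smooth under \eqref{S}, with $b=aN$ on $\pM$ and $|b|\le\max|a|$. A vector field $X$ is \emph{tangential} if $X\cdot N=0$ on $\pM$.

We write $|E|$ for the volume of $E$ and often omit Lebesgue and Hausdorff measures from integrals. Inclusion and convergence of measurable sets are understood in $L^1$. Let $\cP$ be the class of subsets of $M$ of finite perimeter; see \cite{Mag} for their basic theory. For $E\in\cP$, with outer normal $\nu_E$, put
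\[
\Sigma(E)=\partial^*E\cap M^\circ,\qquad \Omega(E)=\partial^*E\cap\pM,\qquad
\mu_E=\Hs^n\llcorner\Sigma(E)+a\,\Hs^n\llcorner\Omega(E).
\]
Finally, let $\Phi=\{\phi\in C^1(M):0\le\phi\le1,\ |\D\phi|\le1\}$.

\subsection{The capillary energy}
We need two forms of lower semicontinuity.

\begin{lemma}\label{lsc}
For each $G\in\cP$ there is a continuous, concave, nondecreasing function $\omega_G$ with $\omega_G(0)=0$ and $\omega_G(r)\ge r$, such that
\[
\mu_G(\phi)\le\mu_F(\phi)+\omega_G(|F\triangle G|)\qquad\text{for all }F\in\cP,\ \phi\in\Phi.
\]
\end{lemma}
\begin{proof}
The divergence theorem gives
\begin{equation}\label{bform}
\mu_F(\phi)=\int_{\Sigma(F)}\phi\,(1-b\cdot\nu_F)+\int_F\dv(\phi b).
\end{equation}
The second term is Lipschitz in $F$, uniformly on $\Phi$. The first is nonnegative, monotone in $\phi$ and lower semicontinuous in $F$. Let $F_j\to G$ and $\phi_j\in\Phi$. We may assume that $\phi_j\to\phi$ uniformly. Comparing $\phi_j$ with $(\phi-\alpha)_+$ and letting $\alpha\downarrow0$, we get $\limsup_j(\mu_G(\phi_j)-\mu_{F_j}(\phi_j))\le0$. Since $\mu_G(\phi)-\mu_F(\phi)$ is also bounded above, a concave modulus exists.
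\end{proof}

\begin{lemma}\label{dom}
Let $E\in\cP$, let $V$ be a finite measure on $M\times\overline B_1$ with spatial marginal $\|V\|$, and let $w:\pM\to[0,1]$ be measurable. Suppose that
\begin{equation}\label{GG}
\int_E\dv X=\int X\cdot\nu\,dV(x,\nu)+\int_\pM wX\cdot N\qquad\text{for all }X\in C^1(M;\R^{n+1}).
\end{equation}
Then $\|V\|+aw\,\Hs^n\llcorner\pM\ge\mu_E$. If equality holds, then $g=\chi_{\Omega(E)}-w$ satisfies $|g|=ag$, and
\[
V=\Hs^n\llcorner\Sigma(E)\otimes\delta_{\nu_E}+|g|\,\Hs^n\llcorner\pM\otimes\delta_{(\operatorname{sgn}g)N}.
\]
In that case $g=0$ wherever $|a|<1$.
\end{lemma}
\begin{proof}
By \eqref{GG}, the spatial marginal of $\nu V$ is $\nu_E\Hs^n\llcorner\Sigma(E)+gN\Hs^n\llcorner\pM$. Hence $\|V\|\ge\Hs^n\llcorner\Sigma(E)+|g|\Hs^n\llcorner\pM$, with equality only for the stated $V$. It remains to note that $|g|-ag\ge0$.
\end{proof}

\subsection{Definition of weak MCF}
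For a family $\{E_t\}\subset\cP$ we write $\Sigma_t=\Sigma(E_t)$, $\Omega_t=\Omega(E_t)$ and $\nu=\nu_{E_t}$.

\begin{definition}\label{flow}
A continuous family $\{E_t\}_{t\ge0}\subset\cP$ is a \emph{unit density flow with contact angle $\theta$} if there is a Borel function $h$ with $\int_0^\infty\!\int_{\Sigma_t}h^2<\infty$ such that:
\begin{enumerate}
\item for almost every $t$ and all tangential $X\in C^1(M;\R^{n+1})$,
\[
\int_{\Sigma_t}\dv_{\Sigma_t}X+\int_{\Omega_t}\dv_\pM(aX)=-\int_{\Sigma_t}h\,\nu\cdot X;
\]
\item for all $0\le t_1<t_2$ and all nonnegative $\phi\in C^1(M\times[0,\infty))$,
\[
\mu_{E_t}(\phi(\cdot,t))\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big(\int_{\Sigma_t}(h\,\nu\cdot\D\phi-\phi h^2)+\mu_{E_t}(\partial_t\phi)\Big)dt;
\]
\item for all $0\le t_1<t_2$ and $\phi\in C(M)$, we have $\int_{E_{t_2}}\phi-\int_{E_{t_1}}\phi=\int_{t_1}^{t_2}\!\int_{\Sigma_t}h\phi$.
\end{enumerate}
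The \emph{contact set} is $\gamma_t=\overline{\Sigma_t}\cap\pM$. A point of $M\times(0,\infty)$ is \emph{regular} if, in a space-time neighbourhood of it, the sets $E_t$ are bounded by a possibly empty embedded MCF which is smooth up to the wall and satisfies $\nu\cdot N=\cos\theta$ there.
\end{definition}

Under \eqref{S} we also use the level set equation
\begin{equation}\label{LS}
\partial_tu=\tr_{(\D u)^\perp}\D^2u\ \text{ in }M^\circ,\qquad \partial_Nu+a|\D u|=0\ \text{ on }\pM,
\end{equation}
in the viscosity sense. On the wall only one of the two inequalities is required. A test function whose gradient vanishes at an interior test point may be assumed to have vanishing Hessian there \cite{BG}. The comparison principle holds: a bounded upper semicontinuous subsolution that lies below a continuous solution at $t=0$ stays below it (\cite[Theorem 3.1]{Ba}; see also \cite{IS} and \cite[Section 2.2]{EJ}). We denote by $\mathcal U$ the set of continuous solutions of \eqref{LS} on $M\times[0,\infty)$, and put $\mathcal U=\emptyset$ if \eqref{S} fails.

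\subsection{Main results}\label{sec:main}
\begin{theorem}\label{main1}
There are maps $\Lambda_t:\cP\to\cP$, $t\ge0$, with $\Lambda_0=\mathrm{id}$, such that:
\begin{enumerate}
\item for every $E\in\cP$, the family $\{\Lambda_tE\}$ is a unit density flow with contact angle $\theta$;
\item $\Lambda_{s+t}=\Lambda_t\Lambda_s$, and $E\subset F$ implies $\Lambda_tE\subset\Lambda_tF$;
\item for every $u\in\mathcal U$, the inclusion $E\supset\{u(\cdot,0)>0\}$ implies $\Lambda_tE\supset\{u(\cdot,t)>0\}$, and $E\subset\{u(\cdot,0)\ge0\}$ implies $\Lambda_tE\subset\{u(\cdot,t)\ge0\}$.
\end{enumerate}
\end{theorem}

For constant $a\in(0,1)$, the varifolds of $\Sigma_t$ and $\Omega_t$ form a Brakke flow in the sense of \cite{T}, and the domination in \cite[Theorem 2.7 (2)(b)]{T} becomes an equality at every time. The H\"older and space-time perimeter bounds stated there follow from Definition \ref{flow} (2), (3) and the Cauchy--Schwarz inequality. Continuity of $\mu_{E_t}$ at $t=0$ follows from Definition \ref{flow} (2) and Lemma \ref{lsc}. Unit density also makes Brakke's regularity theorem \cite{Br,KaT,To} applicable, so for almost every $t$, $\Hs^n$-almost every point of $\Sigma_t$ is regular. That statement says nothing about the contact set, which is the subject of the second theorem.

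\begin{theorem}\label{main2}
Assume \eqref{S} and let $u_0\in C^\infty(M)$. For almost every $s\in\R$, the flow $E_t=\Lambda_t\{u_0>s\}$ has the following properties.
\begin{enumerate}
\item $\int_0^T\Hs^{n-1}(\gamma_t)\,dt<\infty$ for all $T<\infty$. For almost every $t$, the point $(x,t)$ is regular for $\Hs^{n-1}$-almost every $x\in\gamma_t$.
\item There is a matrix field $A$ with $\int_0^T\!\int_{\Sigma_t}|A|^q<\infty$ for all $T<\infty$ and $1\le q<2$, such that for almost every $t$ and all $\psi=\psi(x,\nu)$ of class $C^1$,
\begin{equation}\label{young}
\int_{\Sigma_t}\big(P\D_x\psi+A\D_\nu\psi+h\psi\nu\big)\,d\Hs^n
=\int_{\gamma_t}\psi\,(\sin\theta\,N-\cos\theta\,\mathbf n)\,d\Hs^{n-1}.
\end{equation}
Here $P=I-\nu\otimes\nu$, $\mathbf n$ is the outer conormal of $\Omega_t$, and $\nu=\cos\theta\,N+\sin\theta\,\mathbf n$ on $\gamma_t$.
\end{enumerate}
\end{theorem}

No compatibility between $u_0$ and $\theta$ is assumed. Identity \eqref{young} makes $\Sigma_t$ a curvature varifold with boundary \cite{Hu,Man}. For $\psi=\psi(x)$ it is the classical first variation formula for all vector fields, tangential or not. In particular, singular contact points exert no force on the wall.

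\section{Compactness for relaxed flows with contact angle}\label{sec:cpt}
We first relax Definition \ref{flow} so that compactness is elementary. Rectifiability is not required, since it will follow at the end.

\begin{definition}
A continuous path $\{E_t\}_{t\ge0}\subset\cP$ is \emph{admissible} if there are measurable families of measures $V_t$ on $M\times\overline B_1\times\R\ni(x,\nu,h)$ and of functions $w_t:\pM\to[0,1]$, with $\int_0^T\!\int(1+h^2)\,dV_t\,dt<\infty$ for all $T$, such that the following hold. We write
\[
m_t=\|V_t\|+aw_t\Hs^n\llcorner\pM,\qquad D_t(\phi)=\int(\phi h^2-h\,\nu\cdot\D\phi)\,dV_t.
\]
\begin{itemize}
\item[(A1)] For almost every $t$, the triple $(E_t,V_t,w_t)$ satisfies \eqref{GG}.
\item[(A2)] For almost every $t$ and all tangential $X\in C^1$,
\[
\int(\dv X-\nu\cdot\D X\,\nu+h\,\nu\cdot X)\,dV_t+\int_\pM w_t\dv_\pM(aX)=0.
\]
\item[(A3)] $\int_{E_{t_2}}\phi-\int_{E_{t_1}}\phi=\int_{t_1}^{t_2}\!\int h\phi\,dV_t\,dt$ for all $t_1<t_2$ and $\phi\in C(M)$.
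\item[(A4)] For each $\phi\in\Phi$, the function $m_t(\phi)+\int_0^tD_s(\phi)\,ds$ agrees almost everywhere with a nonincreasing function that is at most $\mu_{E_0}(\phi)$.
\end{itemize}
\end{definition}

Put $K=\mu_{E_0}(1)+\Hs^n(\pM)$. Conditions (A3) and (A4) give
\begin{equation}\label{apriori}
V_t(1)\le K\ \text{ a.e.},\qquad\int_0^\infty\!\!\int h^2\,dV_t\,dt\le K,\qquad|E_t\triangle E_s|\le K|t-s|^{1/2}.
\end{equation}
By Lemma \ref{dom}, $\mu_{E_t}\le m_t$ for almost every $t$. Hence Lemma \ref{lsc} gives, for every $t$,
\begin{equation}\label{from0}
\mu_{E_t}(\phi)+\int_0^tD_s(\phi)\,ds\le\mu_{E_0}(\phi).
\end{equation}

\begin{lemma}\label{cpt}
\textup{(1)} A sequence of admissible paths with the same initial set has a subsequence converging at every time to an admissible path. The data $V_t\,dt$ and $w$ of the limit may be taken to be weak limits of those of the sequence.

\textup{(2)} An admissible path, stopped at time $\tau$ and continued by an admissible path starting from $E_\tau$, is admissible with the concatenated data.
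\end{lemma}
\begin{proof}
(1) The sets subconverge by \eqref{apriori}, \eqref{from0} and the Arzel\`a--Ascoli theorem. By \eqref{apriori}, on bounded time intervals the measures $V_t\,dt$ are tight and $|h|$ is uniformly integrable, and any limit again has the form $V_t\,dt$. Thus (A3), and (A1), (A2) integrated against functions of time, pass to the limit. Condition (A4) is a family of inequalities between two times, which may be averaged in those times. Its only term of superlinear growth in $h$ is lower semicontinuous, so it passes to the limit too.

(2) Letting $t\uparrow\tau$ in $\mu_{E_t}\le m_t$ shows that $\mu_{E_\tau}(\phi)$ is at most the essential left limit of $m_t(\phi)$ at $\tau$. This gives (A4). The other conditions are clear.
\end{proof}

The next proposition is a version of Ilmanen's restarting argument.

\begin{prop}\label{restart}
If $\{E_{\tau+t}\}_{t\ge0}$ is admissible for every $\tau\ge0$, then $\{E_t\}$ is a unit density flow with contact angle $\theta$.
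\end{prop}
\begin{proof}
By \eqref{from0}, $e(t)=\mu_{E_t}(1)$ is nonincreasing. Concatenating at the times $i/k$, $i\in\mathbb N$, we obtain data for the same path with $m^k_t(1)\le e(\lfloor kt\rfloor/k)$. As $k\to\infty$, Lemma \ref{cpt} yields data with $m_t(1)\le e(t)$ almost everywhere. So equality holds in Lemma \ref{dom} for almost every $t$.

In particular, $\nu$ is a function of $(x,t)$. We may replace $h$ by its conditional mean given $(x,t)$, which preserves (A2), (A3) and, by Jensen's inequality, \eqref{from0}. Test (A3) with functions converging boundedly to $\phi\chi_\pM$. The left side tends to zero, so $h=0$ on the wall. This proves (3) of Definition \ref{flow}. Since $|g|=ag$, and $\D^\pM a=0$ almost everywhere on $\{|a|=1\}$, the wall part of $V_t$ contributes $\int_\pM g\dv_\pM(aX)$ to (A2). As $g+w_t=\chi_{\Omega_t}$, this proves (1).

Now \eqref{from0} is (2) for $t_1=0$ and time-independent $\phi$. We apply the same argument to the path starting at $t_1$ and note that (3) determines $h$. This gives (2) for all $t_1$ and time-independent $\phi$. Together with Lemma \ref{lsc}, it shows that $t\mapsto\mu_{E_t}$ is weakly right-continuous. For time-dependent $\phi$, freeze $\phi$ at the left endpoint of each interval of a partition, sum, and let the mesh tend to zero.
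\end{proof}

\section{Elliptic regularization and existence of the flow}\label{sec:ell}
\subsection{The approximate semigroup}
We use the functional of \cite{I,T}, allowing any measurable initial set $F\subset M$. Let $k(z)=\ep^{-1}e^{-z/\ep}$. Let $S\subset M\times(0,\infty)$ have finite perimeter in each bounded slab, with trace $S_{0+}$ at $z=0$. Put
\[
\Gamma=\big(\partial^*S\cap(M^\circ\times(0,\infty))\big)\cup\big((S_{0+}\triangle F)\times\{0\}\big),\qquad
\Gamma_b=\partial^*S\cap(\pM\times(0,\infty)).
\]
We orient $\Gamma$ by the outer normal $(\nu,\nu_z)$ of $S\cup(F\times(-\infty,0])$ and define
\[
I_F(S;\phi)=\int_\Gamma k\phi+\int_{\Gamma_b}ak\phi,\qquad\phi=\phi(x).
\]
We have $\int_\Gamma k\le I_F(S;1)+\Hs^n(\pM)$. Rewriting the wall term as in \eqref{bform} shows that $I_F(\cdot\,;1)$ is lower semicontinuous. So minimizers exist. For $\phi\ge0$, submodularity of the perimeter gives
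\begin{equation}\label{submod}
I_{F\cap F'}(S\cap S';\phi)+I_{F\cup F'}(S\cup S';\phi)\le I_F(S;\phi)+I_{F'}(S';\phi).
\end{equation}
Consequently the minimizer $S_F$ of least weighted volume $\int_Sk$ is contained in all other minimizers, and $F\subset F'$ implies $S_F\subset S_{F'}$.

Let $T^\ep_0F=F$, and let $T^\ep_tF$ be the trace from below of $S_F$ at $z=t/\ep$. The part of $S_F$ above this height is, after translation, the smallest minimizer for $T_t^\ep F$. Thus $T^\ep$ is an order-preserving semigroup. We put
\[
m_F(\phi)=I_F(S_F;\phi),\qquad K_F=m_F(1)+\Hs^n(\pM).
\]
The horizontal slices $S_z$ of any competitor satisfy
\begin{equation}\label{slices}
\int_0^\infty k\,|S_z\triangle F|\,dz\le\ep\int_\Gamma k,\qquad
\int_0^\infty k\,\mu_{S_z}(\phi)\,dz\le I_F(S;\phi)\quad(\phi\ge0),
\end{equation}
by $|S_z\triangle F|\le\Hs^{n+1}(\Gamma\cap(M\times[0,z]))$ and the coarea formula. In particular, $F$ is within distance $3\ep K_F$ of a set whose relative perimeter is at most $3K_F$.

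\begin{lemma}\label{cut}
For $G\in\cP$ and $\phi\in\Phi$,
\[
m_G(\phi)\le\mu_G(\phi)+C\ep,\qquad m_{F\cap G}(\phi)\le m_F(\phi)+\omega_G(|F\setminus G|+C\ep)+C\ep.
\]
The constant depends only on $M$, $a$, $G$ and, in the second inequality, an upper bound for $K_F$.
\end{lemma}
\begin{proof}
Let $S$ be a competitor for an initial set $B$. Compare $S_B$ with the superlevel sets of $\phi\chi_S+(1-\phi)\chi_{S_B}$. The coarea formula gives
\[
m_B(1)\le I_B(S;\phi)+m_B(1-\phi)+\int_{S\triangle S_B}k.
\]
By \eqref{slices}, it follows that $m_B(\phi)\le I_B(S;\phi)+2\ep\big(I_B(S;1)+\Hs^n(\pM)\big)$. Taking $B=G$ and $S=\hat G:=G\times(0,\infty)$ proves the first claim. For the second, take $B=F\cap G$ and $S=S_F\cap\hat G$. By \eqref{submod},
\[
I_B(S;\phi)\le m_F(\phi)+\mu_G(\phi)-I_{F\cup G}(S_F\cup\hat G;\phi).
\]
By \eqref{slices}, Lemma \ref{lsc} and Jensen's inequality, the last functional is at least $\mu_G(\phi)-\omega_G(|F\setminus G|+\ep K_F)$. The case $\phi=1$ bounds $I_B(S;1)$, and the claim follows.
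\end{proof}

For $S=S_F$, let $V^\ep$ be the image of $\ep\Hs^{n+1}\llcorner\Gamma$ under $(x,z)\mapsto(x,\nu,h,t)$, where $h=-\nu_z/\ep$ and $t=\ep z$. Let $w^\ep(x,t)=\chi_{\Gamma_b}(x,t/\ep)$, and let $m^\ep$ be the $(x,t)$-marginal of $V^\ep$ plus $aw^\ep\,d\Hs^n dt$. With $F_t=T_t^\ep F$ and $j(t)=\ep^{-2}e^{-t/\ep^2}\chi_{[0,\infty)}(t)$, the semigroup property gives
\begin{equation}\label{average}
m_{F_s}(\phi)=\int j(t-s)\,\phi\,dm^\ep.
\end{equation}

\begin{lemma}\label{identities}
Condition \textup{(A1)} holds for $(F_t,V^\ep,w^\ep)$ after integration in time, and \textup{(A3)} holds on intervals $[t_1,t_2)$. For tangential $X$ and $\xi\in C^1_c((0,\infty))$,
\begin{equation}\label{epsfv}
\int\big[\xi(\dv X-\nu\cdot\D X\,\nu+h\,\nu\cdot X)+\ep^2\xi'h\,\nu\cdot X\big]dV^\ep+\iint\xi w^\ep\dv_\pM(aX)=0.
\end{equation}
For $\phi\in\Phi$ and $0\le t_1<t_2$,
\begin{equation}\label{epsbr}
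m_{F_{t_2}}(\phi)+\int_{[t_1,t_2)}(\phi h^2-h\,\nu\cdot\D\phi)\,dV^\ep\le m_{F_{t_1}}(\phi)+2\ep K_F\|\D\phi\|_\infty.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is the Gauss--Green formula. Varying $S_F$ along $e^{z/\ep}Y$, for a tangential field $Y$ compactly supported in $\{z>0\}$, gives
\[
\int_\Gamma\big(\dv_\Gamma Y+h\,(\nu,\nu_z)\cdot Y\big)+\int_{\Gamma_b}\dv_{\pM\times\R}(aY)=0.
\]
The choice $Y=\xi(\ep z)(X,0)$ yields \eqref{epsfv}. The choice $Y=(0,\xi(\ep z)\phi)$ yields
\[
\int\xi'\phi\,dm^\ep+\int\xi h\,\nu\cdot\D\phi\,dV^\ep=\int(\xi+\ep^2\xi')\phi h^2\,dV^\ep.
\]
By approximation we may take the Lipschitz function $\xi$ with $\xi(0)=0$ and $\xi'=j(\cdot-t_1)-j(\cdot-t_2)$. The jumps of $\xi'$ are harmless, since its coefficient $1-\ep^2h^2$ vanishes almost everywhere on each horizontal slice of $\Gamma$. We have $\xi+\ep^2\xi'=\chi_{[t_1,t_2)}$. Hence the left side of \eqref{epsbr} equals $m_{F_{t_1}}(\phi)-\ep^2\int\xi'h\,\nu\cdot\D\phi\,dV^\ep$. The case $\phi=1$ shows that $K_{F_t}\le K_F$. Now \eqref{epsbr} follows from $|h|\le1/\ep$.
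\end{proof}

By \eqref{average}, any time interval of length $\ep^2$ has $V^\ep$-mass at most $e\ep^2K_F$.

\subsection{Comparison with the level set flow}
The next lemma follows the method of half-relaxed limits \cite{BS}.

\begin{lemma}\label{barrier}
Let $u\in\mathcal U$, $s\in\R$ and $t,\alpha>0$. For all small $\ep$,
\[
T^\ep_t\{u(\cdot,0)\ge s\}\subset\{u(\cdot,t)>s-\alpha\},\qquad
T^\ep_t\{u(\cdot,0)>s\}\supset\{u(\cdot,t)>s+\alpha\}.
\]
\end{lemma}
\begin{proof}
We use only that $S_F$ is a minimizer. So the second inclusion follows from the first by taking complements and replacing $(u,a)$ with $(-u,-a)$.

Let $F=\{u(\cdot,0)\ge s\}$. Let $\cK\subset M\times[0,\infty)$ be the closed set of points all of whose neighbourhoods meet $\{(x,\ep z):(x,z)\in S_F\}$ in positive measure for arbitrarily small $\ep$. It suffices to prove that $\cK\subset\{u\ge s\}$.

We claim that a smooth function $\psi$, restricted to $\cK$, has no local minimum at a point $(x_0,t_0)\in\cK\setminus(F\times\{0\})$ where one of the following holds:
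\begin{itemize}
\item[(a)] $\D\psi\ne0$, $\partial_t\psi>\tr_{(\D\psi)^\perp}\D^2\psi$, and, if $x_0\in\pM$, also $\partial_N\psi+a|\D\psi|>0$;
\item[(b)] $x_0\in M^\circ$, $\D\psi=0$, $\D^2\psi=0$ and $\partial_t\psi>0$.
\end{itemize}
Suppose otherwise. We may assume that the minimum is strict. Choose a small relative neighbourhood $Q$ of the point, away from $F\times\{0\}$, and $c>\psi(x_0,t_0)$ with $\psi>c$ on $\cK\cap\partial Q$. Put $\Psi(x,z)=\psi(x,\ep z)$ and $Z=-D\Psi/|D\Psi|$, where $D$ is the gradient in $(x,z)$. In both cases, for small $\ep$ and $(x,\ep z)\in Q$, we have $D\Psi\neq0$ and
\[
\dv(kZ)=k|D\Psi|^{-1}\big(\partial_t\psi-\tr_{Z^\perp}D^2\Psi\big)>0,\qquad Z\cdot N<a\ \text{ on the wall}.
\]
Let $O=\{(x,z):(x,\ep z)\in Q,\ \Psi<c\}$. Along a sequence $\ep\to0$, the set $S_F\cap O$ has positive measure and stays away from $\{(x,\ep z)\in\partial Q\}$. For almost every such $c$, the divergence theorem gives
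\[
0<\int_{S_F\cap O}\dv(kZ)\le\int_{\Gamma\cap O}k+\int_{\Gamma_b\cap O}ak-\int_{S_F\cap\partial O\cap\{\Psi=c\}}k
=I_F(S_F;1)-I_F(S_F\setminus O;1).
\]
This contradicts minimality and proves the claim.

Next suppose that $(x_0,0)\in\cK$ and $x_0\notin F$. If $x_0\in M^\circ$, then $\psi=t+|x-x_0|^4$ contradicts the claim. If $x_0\in\pM$, take a small interior ball with centre $y$, disjoint from $F$, that touches the wall only at $x_0$. By the interior case, the minimum points of $Lt+|x-y|^2$ on $\cK$ tend to $(x_0,0)$ as $L\to\infty$. They satisfy (a) for large $L$, which is again a contradiction.

Let $v=s$ on $\cK$, and let $v$ be a constant less than $\min(s,\min u(\cdot,0))$ elsewhere. By the claim, $v$ is a subsolution of \eqref{LS}; note that the boundary inequality is automatic for a test function with vanishing gradient. We have just shown that $v\le u$ at $t=0$. The comparison principle gives $\cK\subset\{u\ge s\}$.
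\end{proof}

\subsection{Selection of a semigroup}
A limit of the semigroups $T^\ep$ need not be a semigroup, because pieces of vanishing volume may influence the future. We therefore allow such pieces to be cut off.

A \emph{schedule} is a finite set $\pi\subset(0,\infty)\times\cP$. It is \emph{allowed} for $E\in\cP$ if $G\supset\{u(\cdot,t)>0\}$ whenever $(t,G)\in\pi$, $u\in\mathcal U$ and $E\supset\{u(\cdot,0)>0\}$. Define $E_t^{\pi,\ep}$ by evolving $E$ with $T^\ep$ and, for each $(t,G)\in\pi$, intersecting with $G$ immediately after time $t$.

By Lemmas \ref{cut} and \ref{identities}, the energies $m_{E_t^{\pi,\ep}}(1)$ are bounded as $\ep\to0$. Fix a free ultrafilter on the sequence $\ep=1/i$. By the remark after \eqref{slices}, the $L^1$ limit $E_t^\pi=\lim E_t^{\pi,\ep}\in\cP$ along this ultrafilter exists for every $t$. Define the cost
\[
c(\pi,E)=\sum_{(t,G)\in\pi}\omega_G(|E_t^\pi\setminus G|).
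\]
The sets $E_t^{\pi,\ep}$ increase with $E$ and decrease with $\pi$. Therefore
\begin{equation}\label{subadd}
c(\pi\cup\pi',E)\le c(\pi,E)+c(\pi',F)\qquad\text{if }E\subset F.
\end{equation}

\begin{lemma}\label{limit}
If $c(\pi_i,E)\to0$, then a subsequence of $E_t^{\pi_i}$ converges at every time to an admissible path starting from $E$.
\end{lemma}
\begin{proof}
Fix $\pi$ with $c=c(\pi,E)\le1$, and join the data $V^\ep,w^\ep$ of the intervals between the cuts. Below, $o(1)$ refers to the ultrafilter, with $\pi$ fixed. By Lemma \ref{cut}, the initial measure satisfies $m_E(\phi)\le\mu_E(\phi)+o(1)$, and \eqref{epsbr} holds across the cuts with error $c+o(1)$, uniformly in $t_1,t_2,\phi$. The total volume cut off is at most $c+o(1)$, so (A3) holds for $|\phi|\le1$ with the same error. It follows that
\[
\int h^2\,dV^\ep\le C,\qquad V^\ep(\{t_1\le t<t_2\})\le C(t_2-t_1)+o(1),
\]
\[
|E^{\pi,\ep}_{t_2}\triangle E^{\pi,\ep}_{t_1}|\le C(t_2-t_1)^{1/2}+c+o(1),\qquad \Hs^n(\Sigma(E^\pi_t))\le C,
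\]
with $C$ independent of $\pi$. By \eqref{average} and the local mass bound, for $\xi\in C_c^1((0,\infty))$,
\[
\int\xi(t)\,m_{E_t^{\pi,\ep}}(\phi)\,dt=\int\xi\phi\,dm^\ep+o(1).
\]
Finally, multiply $\xi$ in \eqref{epsfv} by a cutoff of slope $O(1/\ep)$ that vanishes near the cut times and equals one at distance $\ep$ from them. This gives (A2), integrated against $\xi$, with error $o(1)$.

Now choose $\ep_i\to0$ so that these errors tend to zero for $\pi=\pi_i$, and so that $|E_t^{\pi_i,\ep_i}\triangle E_t^{\pi_i}|\to0$ for rational $t$. We pass to the limit exactly as in Lemma \ref{cpt} (1).
\end{proof}

Call a family of order-preserving maps $\Psi_t:\cP\to\cP$ a \emph{selection} if each $\{\Psi_tE\}$ is an admissible path starting from $E$ and the inclusions of Theorem \ref{main1} (3) hold for $\Psi$.

\begin{prop}\label{sub}
There is a selection such that
\begin{equation}\label{subsemi}
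\Psi_{s+t}E\subset\Psi_t\Psi_sE\qquad\text{for all }s,t\ge0,\ E\in\cP.
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal C(E)$ be the set of limits in Lemma \ref{limit} that come from schedules allowed for $E$. The empty schedule shows that it is nonempty. By Lemma \ref{cpt} and a diagonal argument it is compact.

Let $E\subset F$. Schedules allowed for $F$ are allowed for $E$, and unions of allowed schedules are allowed. So, by \eqref{subadd}, below any given elements of $\mathcal C(E)$ and $\mathcal C(F)$ there is a common element of $\mathcal C(E)$. It follows that the minimizer of $\int_0^\infty e^{-t}|E_t|\,dt$ in $\mathcal C(E)$ is its least element. We call it $\{\Psi_tE\}$. The same observation shows that $\Psi_t$ preserves order.

The upper inclusion in Theorem \ref{main1} (3) follows from $\Psi_tE\subset E_t^\emptyset$ and Lemma \ref{barrier}. For the lower one, apply Lemma \ref{barrier} successively between the cuts of an allowed schedule. This gives $E_t^\pi\supset\{u(\cdot,t)>\alpha\}$ for all $\alpha>0$.

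To prove \eqref{subsemi}, let $s>0$ and $F=\Psi_sE$. Let $\pi_i$ and $\pi_i'$ be schedules producing $\Psi E$ and $\Psi F$, and put
\[
\pi_i''=\pi_i\cup\{(s,F)\}\cup\{(s+t,G):(t,G)\in\pi_i'\}.
\]
This schedule is allowed for $E$, by the lower inclusion just proved. Because $T^\ep$ is an order-preserving semigroup, $E^{\pi_i''}_{s+t}\subset F_t^{\pi_i'}$ for $t>0$. Hence
\[
c(\pi_i'',E)\le c(\pi_i,E)+\omega_F(|E_s^{\pi_i}\setminus F|)+c(\pi_i',F)\to0.
\]
A limit of $E^{\pi_i''}$ belongs to $\mathcal C(E)$, so it contains $\Psi E$. At time $s+t$ it is contained in $\Psi_tF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Order the selections by inclusion. The essential union of an upward directed family of selections is a selection. Indeed, for fixed $E$ it is the limit of an increasing sequence of paths along which $\int e^{-t}|E_t|\,dt$ tends to its supremum, and Lemma \ref{cpt} applies. Such unions preserve \eqref{subsemi}. By Proposition \ref{sub} and Zorn's lemma, there is a maximal selection $\Lambda$ among those satisfying \eqref{subsemi}.

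For a finite set $R\subset(0,\infty)$, let $\Lambda^R$ be obtained by restarting $\Lambda$ at each time in $R$. This is a selection by Lemma \ref{cpt} (2). It increases with $R$, by \eqref{subsemi} and preservation of order. Thus $\Lambda^*=\bigcup_R\Lambda^R$ is a selection containing $\Lambda$. If $s\in R$, then $\Lambda^R_{s+t}E\subset\Lambda^*_t\Lambda^*_sE$. Hence $\Lambda^*$ satisfies \eqref{subsemi}, and $\Lambda^*=\Lambda$ by maximality. In particular $\Lambda^{\{s\}}=\Lambda$, which is the semigroup property. Every time translate of $\{\Lambda_tE\}$ is therefore admissible, and Proposition \ref{restart} completes the proof.
\end{proof}

\section{Estimates on graphical flows with contact angle}\label{sec:est}
From now on we assume \eqref{S}. Let $d\in C_c^\infty(\R^{n+1})$ agree near $\pM$ with the signed distance to $\pM$, positive inside.

By Sard's theorem, it suffices to prove Theorem \ref{main2} for almost every $s$ in a compact interval $J$ of regular values of $u_0$. Add to $u_0$ a small generic linear function, cut off outside a neighbourhood of the critical set that avoids $u_0^{-1}(J)$. This does not change $\{u_0>s\}$ for $s\in J$. So we may assume that all critical points of $u_0$ are nondegenerate. Since $n+1\ge2$, we then have $|\D^2u_0|/|\D u_0|\in L^1(M)$.

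\subsection{Construction of the approximate flows}
For $0<\ep\le1$ and a function $u$ on $M$, put
\[
W=\sqrt{\ep^2+|\D u|^2},\qquad\nu=-\D u/W,\qquad h=-\dv\nu,\qquad P=I-\nu\otimes\nu.
\]
We consider the problem
\begin{equation}\label{graph}
\partial_tu=Wh\ \text{ in }M,\qquad\nu\cdot N=a\ \text{ on }\pM.
\end{equation}
It says that the graph $\Gamma_t$ of $u(\cdot,t)/\ep$, with unit normal $\hat\nu=(\nu,\ep/W)$, is a MCF in $M\times\R$ with normal velocity $h$ and contact angle $\theta$. We denote its second fundamental form by $A$.

\begin{lemma}\label{data}
There are smooth functions $u_0^\ep$, converging uniformly to $u_0$, that satisfy the boundary condition in \eqref{graph} and $\sup_MW+\int_M|h|\le C$, with $C$ independent of $\ep$.
\end{lemma}
\begin{proof}
Let $g=\partial_Nu_0+\cot\theta\,(\ep^2+|\D^\pM u_0|^2)^{1/2}$, extended constantly along the normals to $\pM$. Take $\chi\in C_c^\infty([0,1))$ with $\chi(0)=0$, $\chi'(0)=1$ and $\chi'$ piecewise monotone. Set $u_0^\ep=u_0+\lambda\chi(d/\lambda)g$ in the collar of width $\lambda$, and $u_0^\ep=u_0$ elsewhere. The boundary condition holds, and the gradient is uniformly bounded if $\lambda$ is small in terms of $\ep$.

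Outside the collar, $|h|\le C|\D^2u_0|/|\D u_0|$. For fixed $\ep$ and $\lambda\to0$, the integral of $|h|$ over the collar tends to the integral over $\pM$ of the total variation of
\[
[0,1]\ni r\longmapsto\frac{p(r)\cdot N}{\sqrt{\ep^2+|p(r)|^2}},\qquad p(r)=\D u_0-\chi'(r)gN.
\]
This function takes values in $[-1,1]$ and is monotone wherever $\chi'$ is. So it suffices to choose $\lambda=\lambda(\ep)$ small.
\end{proof}

For smooth initial data satisfying the boundary condition, \eqref{graph} has a global solution which is smooth for $t>0$ and of class $C^{2,1}$ up to $t=0$ (Guan \cite{G}; see also \cite[Theorem 1.1]{GM}). Let $u^\ep$ be the solution with datum $u_0^\ep$.

\subsection{Estimates on the second fundamental form}
\begin{prop}\label{curv}
For $T<\infty$ and $1\le q<2$, the solutions $u^\ep$ satisfy, uniformly in $\ep$,
\[
\sup_{t\ge0}\int_M|h|\le C,\qquad\sup_{M\times[0,T]}W\le C(T),\qquad\int_0^T\!\!\int_M|A|^qW\le C(q,T).
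\]
\end{prop}
\begin{proof}
The first estimate is proved as in \cite{ES}. We have $\partial_th=\dv(W^{-1}P\D\partial_tu)$, and the flux through $\pM$ vanishes because $\nu\cdot N$ is constant in time. Testing with increasing approximations of $\operatorname{sgn}\partial_tu=\operatorname{sgn}h$ shows that $\int_M|h|$ is nonincreasing.

We regard functions on $M$ as functions on $\Gamma_t$. Then
\[
\DG f\cdot\DG g=P\D f\cdot\D g,\qquad\Delta_\Gamma f=W^{-1}\dv(WP\D f),\qquad D_tf=\partial_tf+h\,\nu\cdot\D f,
\]
where $D_t$ is the derivative along the normal motion. Put $\Box=D_t-\Delta_\Gamma$ and
\[
\zeta=1-b\cdot\nu,\qquad v=W\zeta=W+b\cdot\D u,\qquad Y=b-\nu,\qquad\ell=\log v+Ld.
\]
The function $\zeta$ is bounded above and below by positive constants, and $Y$ is tangential.

On the wall, $\D v=\D^2u\,Y+O(W)$ and $P\D^2u\,Y=-W\partial_Y\nu$. Differentiating $\nu\cdot N=a$ along $Y$ therefore gives $PN\cdot\D v=O(W)$. Since $PN\cdot\D d=-(1-a^2)$, we can fix $L$, independent of $\ep$, such that
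\begin{equation}\label{bdry}
PN\cdot\D\ell<0\qquad\text{on }\pM.
\end{equation}
Let $b^\top$ be the component of $(b,0)$ tangent to $\Gamma_t$. The standard identity $\Box\hat\nu=|A|^2\hat\nu$ gives
\[
\Box\log W=-|A|^2-|\DG\log W|^2,\qquad\Box\zeta=(\zeta-1)|A|^2+O(1+|A|),
\]
and we have $|\DG\zeta|\le|A||b^\top|+C$. Consequently
\begin{equation}\label{ell}
\Box\ell=-\frac{|A|^2}\zeta+\frac2\zeta\,\DG\zeta\cdot\DG\ell-|\DG\ell|^2+O(1+|A|+|\DG\ell|).
\end{equation}
By \eqref{bdry}, $\ell(\cdot,t)$ has no maximum on the wall. At an interior maximum, \eqref{ell} gives $\partial_t\ell\le C$. This proves the second estimate.

For the third, let $p=2/q-1>0$ and $f=e^{p\ell}$, which is comparable to $W^p$. We have $\partial_tv=Y\cdot\D\partial_tu$, $\dv Y=h+\dv b$ and $WY=-v\nu+WPb$. Since $Y$ is tangential, integration by parts produces no boundary term, and
\[
\frac d{dt}\int_Mfv=\int_M\big(v\,\partial_tf-Wh\dv(fY)\big)=\int_M\big(\zeta D_tf-h\,b^\top\!\cdot\DG f-fh(h+\dv b)\big)W.
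\]
By \eqref{bdry}, $\int_M\zeta(\Delta_\Gamma f)W\le-\int_M\DG\zeta\cdot\DG f\,W$. Moreover $\Box f=pf(\Box\ell-p|\DG\ell|^2)$. Inserting \eqref{ell}, we obtain $\frac d{dt}\int_Mfv\le\int_M\mathcal RfW$, where
\[
\mathcal R=p\Big(-|A|^2+\DG\zeta\cdot\DG\ell-(1+p)\zeta|\DG\ell|^2-h\,b^\top\!\cdot\DG\ell\Big)-h^2+C(1+|A|+|\DG\ell|).
\]
Whatever the angle, $|b^\top|^2\le1-(b\cdot\nu)^2\le2\zeta$. Hence
\[
|A||b^\top||\DG\ell|\le\tfrac34|A|^2+\tfrac23\zeta|\DG\ell|^2,\qquad
p|h||b^\top||\DG\ell|\le h^2+\tfrac{p^2}2\zeta|\DG\ell|^2.
\]
It follows that $\mathcal R\le-\frac p8|A|^2+C(p)$, and so $\int_0^T\!\int_M|A|^2W^{1+p}\le C(q,T)$. Since $|A|^qW=(|A|^2W^{1+p})^{q/2}$, H\"older's inequality finishes the proof.
\end{proof}

Testing $h=-\dv\nu$ with $\min\{1,(u-s)_+/\ep\}$ and using the first estimate, we get
\begin{equation}\label{slab}
\Hs^{n+1}\big(\Gamma_t\cap(M\times(c,c+1))\big)\le C\qquad\text{for all }c,\ t,\ \ep.
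\end{equation}

\subsection{Regularity at contact points of low density}
Let $m=n+1$. Let $\hat E_t\subset M\times\R$ be the region below $\Gamma_t$, with wetted part $\hat\Omega_t$, and put $\hat\mu_t=\Hs^m\llcorner\Gamma_t+a\Hs^m\llcorner\hat\Omega_t$. These smooth flows satisfy the formulas of Definition \ref{flow} with equality. For $X=(p,t_0)$ with $p\in\pM\times\R$, and $\tau=t_0-t>0$, put
\[
\rho_X=(4\pi\tau)^{-m/2}e^{-|y-p|^2/4\tau},\qquad\cS_X=h+\frac{(y-p)\cdot\hat\nu}{2\tau},\qquad\Theta(X,r)=\hat\mu_{t_0-r^2}(\rho_X).
\]
We call $X$ a \emph{contact point} if $p\in\partial\Gamma_{t_0}$. In that case $\Theta(X,0+)=(1+a(p))/2$. We need the following form of Huisken's formula \cite{Hui}.

\begin{lemma}\label{mono}
For $0<\tau\le1$ and $t>0$,
\[
\frac d{dt}\hat\mu_t(\rho_X)+\frac12\int_{\Gamma_t}\rho_X\cS_X^2\le C\tau^{-3/4}\Big(1+\int_{\Gamma_t}\rho_X\Big),
\]
with $C$ independent of $\ep$ and $X$.
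\end{lemma}
\begin{proof}
Write $\rho=\rho_X$ and $\sigma=1+|y-p|/\sqrt\tau$. Let $g=d-(y-p)\cdot\D d$ and $Z=\rho g\D d/(2\tau)$. Then $\D\rho-Z$ is tangential. Since $g=O(|y-p|^2)$ and $\D g=O(|y-p|)$, we have $|Z|\le C\rho\sigma^2$ and $|\D Z|\le C\tau^{-1/2}\rho\sigma^3$. Adding the first variation formula for $\D\rho-Z$ to the energy identity gives
\[
\frac d{dt}\hat\mu_t(\rho)=-\int_{\Gamma_t}\rho\,\cS_X^2-\int_{\Gamma_t}(\dv_\Gamma Z+h\,\hat\nu\cdot Z)+\int_{\hat\Omega_t}\big(a\,\partial_t\rho+\dv_{\pM\times\R}(a(\D\rho-Z))\big).
\]
On the wall, $\partial_t\rho+\dv_{\pM\times\R}\D\rho=-|Z|^2/\rho$. So the last integrand is $O(\tau^{-1/2}\rho\sigma^4)$, and its integral is $O(\tau^{-1/2})$. Since $|h|\le|\cS_X|+\sigma\tau^{-1/2}$, the middle term is at most $\frac12\int\rho\,\cS_X^2+C\tau^{-1/2}\int\rho\sigma^4$. Finally $\rho\sigma^4\le\tau^{-1/4}\rho+Ce^{-|y-p|^2/8}$, and \eqref{slab} applies.
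\end{proof}

The wall part of $\Theta$ is bounded. Thus $e^{C\sqrt r}(\Theta(X,r)+C)$ is nondecreasing in $r$ for $r^2<\min(1,t_0)$, with a suitable $C$. Together with \eqref{slab} this yields
\begin{equation}\label{ratio}
\Hs^m(\Gamma_t\cap B_R(p))\le C(t_*)R^m\qquad(p\in\pM\times\R,\ R>0,\ t\ge t_*>0).
\end{equation}

A \emph{Young wedge} is a set $\{y\cdot N<0,\ y\cdot\nu_*<0\}$ with $|\nu_*|=1$ and $\nu_*\cdot N=a$. Its free face is a \emph{Young half-plane}. Graphs over a Young half-plane are taken in coordinates that flatten the wall, in the direction tangent to the wall and normal to the edge. If the flow is such a graph with bounded $C^2$ norm, it solves a uniformly parabolic equation with a uniformly oblique boundary condition. All its derivatives are then bounded in smaller cylinders, by the Schauder theory \cite{L}.

We also use White's theorem \cite{Wh} in the following form. If smooth proper flows without boundary in a backward parabolic cylinder converge as measures to a static plane of multiplicity at most one, then their curvatures are uniformly bounded in smaller cylinders, up to the final time. We write $Q^-(X,r)=B_r(p)\times(t_0-r^2,t_0]$.

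\begin{prop}\label{epsreg}
For each $t_*>0$ there is $\delta>0$, independent of $\ep$, with the following property. Let $X=(p,t_0)$ be a contact point with $t_0\ge t_*$, and suppose that
\[
\Theta(X,r)\le\tfrac12(1+a(p))+\delta\qquad\text{for some }0<r\le\delta.
\]
Then the flow in $Q^-(X,\delta r)$, dilated by $(\delta r)^{-1}$, is a single graph over a Young half-plane with $C^2$ norm at most one.
\end{prop}
\begin{proof}
Suppose that this fails for $\delta_j\to0$, with flows $\Gamma^j$, points $X_j=(p_j,t_j)$ and radii $r_j$. We may assume that $a(p_j)\to a_0$ and that the normals $N(p_j)$ converge. Put $\Theta_0=(1+a_0)/2$ and $R_j=\delta_jr_j$. By \eqref{ratio}, moving the centre within $Q^-(X_j,\delta_j^{1/2}r_j)$ changes the Gaussian integral at time $t_j-r_j^2$ by $o(1)$. So Lemma \ref{mono} gives, uniformly for contact points $X=(p,t')$ in this cylinder and $0<r\le r_j/2$,
\begin{equation}\label{pinch}
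\Theta(X,r)\to\Theta_0,\qquad\int_{t'-r^2}^{t'}\int_{\Gamma^j_t}\rho_X\cS_X^2\to0.
\end{equation}

\emph{Claim.} Let $Y_j\in Q^-(X_j,10R_j)$ be contact points and let $0<\lambda_j\le10R_j$. Dilate the flows by $1/\lambda_j$ about $Y_j$. Along a subsequence there is a Young wedge such that, at any bounded sequence of times $s_j\le0$, the regions, their wetted parts and the area measures converge locally to those of the wedge. The contact sets converge locally to its edge in the Hausdorff sense.

For the flow dilated by $1/\lambda$ about $Y_j$, let $\mathcal D_j(\lambda)$ be the infimum over unit vectors $\nu_*$, with $\nu_*\cdot N=a$ at $Y_j$, of
\[
\sup_{-1\le t\le0}\Big(\|\chi_{\hat E_t}-\chi_{\{y\cdot\nu_*<0\}}\|_{L^1(B_1\cap\,\text{container})}+\|\chi_{\hat\Omega_t}-\chi_{\{y\cdot\nu_*<0\}}\|_{L^1(B_1\cap\,\text{wall})}\Big).
\]
This is continuous in $\lambda$, and it tends to zero as $\lambda\to0$ because $\Gamma^j$ is smooth. It suffices to prove the claim when $\mathcal D_j(\lambda_j)\le\alpha_0$, for a small fixed $\alpha_0=\alpha_0(m,a_0)$. Indeed, the conclusion implies $\mathcal D_j(\lambda_j)\to0$, so for large $j$ the function $\mathcal D_j$ cannot reach $\alpha_0$ on $(0,10R_j]$.

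By \eqref{ratio} and the energy identity with test functions $\phi^2$, the areas and $\iint h^2$ are locally bounded for the dilated flows. So their regions subconverge, locally uniformly in $t\le0$, to a continuous family $F_t$ in a half-space. If $(p,t')$ is a limit of contact points, then \eqref{pinch} gives
\[
\partial_t\chi_F=\frac{y-p}{2(t'-t)}\cdot\D\chi_F\qquad\text{for }t<t'
\]
in the open half-space. That is, $F$ shrinks self-similarly to $(p,t')$. A ball in the wall that contains both wet and dry points contains a contact point. Hence, if $\alpha_0$ is small, such centres exist at time $-1$, and there are $m$ affinely independent ones at time $0$. We compose the corresponding dilations, as in \cite{Wh2}. Centres at two different times force $F_t$ to be a static cone $F$, and those at time $0$ make $F$ invariant along an $(m-1)$-plane in the wall.

Thus the free boundary of $F$ consists of finitely many half-planes with a common edge. There is at least one, since $\alpha_0$ is small. The proof of Lemma \ref{dom} is local, so the lemma applies to weak limits of the dilated flows at each time $t<0$. With \eqref{pinch} it gives $\mu_F(\rho_{(0,0)})\le\Theta_0$. Two or more half-planes would give $\mu_F(\rho_{(0,0)})\ge1+\min(0,a_0)>\Theta_0$. So there is exactly one, and then $\mu_F(\rho_{(0,0)})=\Theta_0$. By the equality case and $|a_0|<1$, the varifolds and the wetted parts converge to those of $F$. Now \eqref{pinch} shows that $\iint|h|\to0$ locally in $\{t<0\}$. The first variation formula passes to the limit and shows that $F$ is a Young wedge.

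For $t<s_j$, the energy identity gives $\hat\mu_{s_j}(\phi^2)\le\hat\mu_t(\phi^2)+C_\phi(s_j-t)$. Hence $\limsup\hat\mu_{s_j}(\phi^2)\le\mu_F(\phi^2)$, and the equality case applies at the times $s_j$ too. Every point of the edge is a limit of contact points, because the wetted parts converge. Conversely, a limit of contact points is a centre of self-similarity, so it lies on the edge. This proves the claim.

If the dilated flows in the claim also have locally bounded curvature, then every point lies on a graphical piece of definite size. Convergence with multiplicity one leaves only one such sheet, so the convergence is smooth. To reach a contradiction it therefore suffices to bound $R_j|A|$ in $Q^-(X_j,2R_j)$.

Suppose that there is no such bound. The usual point selection gives $Z_j\in Q^-(X_j,3R_j)$ with $\kappa_j=|A|(Z_j)$ and $\kappa_jR_j\to\infty$, such that $|A|\le2\kappa_j$ on $Q^-(Z_j,L_j/\kappa_j)$ for some $L_j\to\infty$. Let $Y_j$ be a nearest contact point at the same time, at distance $d_j$ from $Z_j$. The claim at $X_j$ shows that $d_j\le4R_j$ for large $j$.

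If $\kappa_jd_j$ stays bounded, apply the claim with $\lambda_j=1/\kappa_j$. The convergence is smooth, which contradicts $|A|=1$ at the image of $Z_j$. If $\kappa_jd_j\to\infty$, apply it with $\lambda_j=d_j$. The image of $Z_j$ tends to a point at distance one from the edge. So the backward cylinder of radius $1/2$ about it eventually contains no contact point. White's theorem then bounds $\kappa_jd_j$, a contradiction.
\end{proof}

\section{Young's law for almost every level set}\label{sec:young}
We now prove Theorem \ref{main2}. By Proposition \ref{curv}, $\|\D u^\ep\|_{L^\infty}$ and $\|\partial_tu^\ep\|_{L^1(M)}$ are bounded on bounded time intervals. So a subsequence converges locally uniformly to a function $u$ that is Lipschitz in space. By the stability of viscosity solutions, $u\in\mathcal U$. For all but countably many $s$, the set $\{u=s\}$ is null in space-time, and Theorem \ref{main1} (3) gives
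\begin{equation}\label{ident}
\Lambda_t\{u_0>s\}=\{u(\cdot,t)>s\}\qquad\text{for almost every }t.
\end{equation}
In this section, quantities belonging to $u^\ep$ carry a superscript $\ep$, and $\nu=-\D u/|\D u|$ where $\D u\ne0$. We pass to subsequences without comment.

\subsection{Passage to the limit}
Following \cite{ES}, at each time we have
\[
\int_M\nu^\ep\cdot\D(u^\ep-u)=\int_Mh^\ep(u^\ep-u)+\int_\pM a(u^\ep-u)\to0,\qquad0\le W^\ep+\nu^\ep\cdot\D u^\ep\le\ep.
\]
With lower semicontinuity, this gives $\int_MW^\ep\to\int_M|\D u|$. As in Lemma \ref{dom}, equality of the masses implies
\begin{equation}\label{strict}
W^\ep dx\otimes\delta_{\nu^\ep}\rightharpoonup|\D u|\,dx\otimes\delta_\nu\qquad\text{at each time.}
\end{equation}
The weak-$*$ limit $\bar\nu$ of $\nu^\ep$ in space-time satisfies $|\bar\nu|\le1$ and $-\bar\nu\cdot\D u=|\D u|$. Its spatial divergence is a finite measure on $M^\circ\times(0,T)$ for every $T$.

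Let $A^\ep$ now denote the horizontal block $(P^\ep\D\nu_k^\ep)_i$ of the second fundamental form. We use the compactness of measure-function pairs \cite[Theorem 4.4.2]{Hu}: if measures converge weakly and carry densities bounded in $L^q$, $q>1$, then the weighted measures subconverge to a measure with an $L^q$ density. We apply it in the variables $(x,t,\nu)$. By \eqref{strict} and Proposition \ref{curv}, $A^\ep$ and $h^\ep$ have limits $A(x,t)$ and $h(x,t)$ with
\begin{equation}\label{Lq}
\int_0^T\!\!\int_M(|A|^q+|h|^q)|\D u|<\infty\quad(1\le q<2),\qquad\partial_tu=h|\D u|.
\end{equation}
On the wall, $W^\ep d\Hs^ndt\otimes\delta_{\nu^\ep}$ converges to a measure $d\Hs^ndt\otimes\cB_{x,t}$, and the masses of the $\cB_{x,t}$ are locally bounded. Since $W^\ep(1-|\nu^\ep|^2)\le\ep$ and $W^\ep\nu^\ep=-\D u^\ep$,
\begin{equation}\label{B}
\cB_{x,t}\text{ is supported in }\{|\nu|=1,\ \nu\cdot N=a\},\qquad\int(\nu-aN)\,d\cB_{x,t}=-\D^\pM u.
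\end{equation}
Test the identity $\dv(W^\ep P^\ep)=W^\ep h^\ep\nu^\ep$ with $g(u^\ep,t)\psi(x,\nu^\ep)$, where $g\in C_c^1(\R\times(0,\infty))$. The term with the derivative of $g$ disappears in the limit, because $W^\ep|P^\ep\D u^\ep|\le\ep^2$. We obtain
\begin{equation}\label{limid}
\iint_Mg(u,t)\big(P\D_x\psi+A\D_\nu\psi+h\psi\nu\big)|\D u|=\iint_\pM g(u,t)\int\psi\,(N-a\nu)\,d\cB_{x,t}.
\end{equation}

\subsection{Blow-up at the wall}
The next lemma excludes oscillation of the approximate contact lines. For $(x_0,t_0)\in\pM\times(0,\infty)$, put $\mathbb H=\{y\cdot N(x_0)<0\}$ and
\[
u_r(y,\tau)=\frac{u(x_0+ry,t_0+r^2\tau)-u(x_0,t_0)}r.
\]

\begin{lemma}\label{blow}
For almost every $(x_0,t_0)$, we have $\cB_{x_0,t_0}=\beta\delta_{\nu_0}$ for some $\beta\ge0$ and $\nu_0$. If $\beta>0$, then as $r\to0$, $u_r\to-\beta\,\nu_0\cdot y$ locally uniformly and $|\D u_r|\,dy\,d\tau\rightharpoonup\beta\,dy\,d\tau$ on $\overline{\mathbb H}\times\R$.
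\end{lemma}
\begin{proof}
The measure $\lambda=(|A|+|h|)|\D u|\,dx\,dt+|\dv\bar\nu|$ on $M^\circ\times(0,\infty)$ is finite on bounded time intervals and gives no mass to the wall. We differentiate with respect to $\Hs^n\llcorner\pM\otimes dt$ along the cylinders $Q_r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. Almost every $(x_0,t_0)$ is a Lebesgue point of $\cB$ and satisfies $r^{-n-2}\lambda(Q_r)\to0$. Fix such a point.

The $u_r$ are uniformly Lipschitz in space, and $\partial_\tau u_r\to0$ in $L^1_{\rm loc}$ by \eqref{Lq}. So they subconverge locally uniformly to a function $U(y)$. The rescaled fields $\bar\nu_r$ satisfy $|\dv\bar\nu_r|\to0$ locally. Hence $\iint\phi\,\bar\nu_r\cdot\D(u_r-U)\to0$ for $\phi\in C^1_c(\mathbb H\times\R)$. As in \eqref{strict}, the measures $|\D u_r|\,dy\,d\tau\otimes\delta_\nu$ converge to $\mathcal V\otimes d\tau$, where
\[
\mathcal V=|\D U|\,dy\otimes\delta_{-\D U/|\D U|}.
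\]
The gradient bound extends this convergence up to $\partial\mathbb H$.

Write $N=N(x_0)$, $\cB=\cB_{x_0,t_0}$ and $e(\nu)=N-(N\cdot\nu)\nu$. Rescale \eqref{limid}, with $g$ depending only on time, and take its component along $N$. The terms containing $A$ and $h$ vanish in the limit. For compactly supported $\psi(y,\nu)$ we get
\[
\int e\cdot\D_y\psi\,d\mathcal V=\int_{\partial\mathbb H}\int\psi\,e\cdot N\,d\cB=\int_{\mathbb H}\int e\cdot\D_y\psi\,d\cB\,dy.
\]
Given $\varphi\in C^1_c(\mathbb H\times(S^n\setminus\{\pm N\}))$, take $\psi(y,\nu)=\int_0^\infty\varphi(y-\sigma e(\nu),\nu)\,d\sigma$. Its support in $\overline{\mathbb H}\times S^n$ is compact, since $e\cdot N\ge c>0$ on the support of $\varphi$. Also $e\cdot\D_y\psi=\varphi$. It follows that $\mathcal V=dy\otimes\cB$ on $\{\nu\ne\pm N\}$, a set which carries $\cB$ by \eqref{B}.

Over almost every $y$, the measure $\mathcal V$ is a multiple of a Dirac mass. Hence $\cB=\beta\delta_{\nu_0}$. If $\beta>0$, then $\D U=-\beta\nu_0$ almost everywhere, and the limit does not depend on the subsequence.
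\end{proof}

By \eqref{B} and Lemma \ref{blow}, $\beta\sin\theta=|\D^\pM u|$ almost everywhere. Where this is positive,
\[
\nu_0=\cos\theta\,N+\sin\theta\,\mathbf n,\qquad\mathbf n=-\D^\pM u/|\D^\pM u|.
\]
So the right side of \eqref{limid} equals
\begin{equation}\label{rhs}
\iint_\pM g(u,t)\,\psi(x,\nu_0)\,(\sin\theta\,N-\cos\theta\,\mathbf n)\,|\D^\pM u|.
\end{equation}

\subsection{Regularity of the contact set}
\begin{lemma}\label{regae}
Almost every point $(x,t)\in\pM\times(0,\infty)$ with $\D^\pM u\ne0$ is a regular point of the family $\{u>s\}$ with $s=u(x,t)$.
\end{lemma}
\begin{proof}
Let $(x_0,t_0)$ be as in Lemma \ref{blow}, with $\beta>0$. We shall find, along a sequence $r\to0$, measurable sets of such regular wall points in $Q_r$ with measure at least $cr^{n+2}$. The lemma then follows from the density theorem for outer measures. Constants may depend on $(x_0,t_0)$.

By Lemma \ref{blow} and lower semicontinuity at each time, along a subsequence $|\D u_r(\cdot,\tau)|\,dy\rightharpoonup\beta\,dy$ for almost every $\tau$. Multiplying the radii by a fixed factor, we may assume this for $\tau=-1$. Let $\delta$ be given by Proposition \ref{epsreg} with $t_*=t_0$, and put $\Theta_0=(1+a(x_0))/2$. For a small $\alpha>0$ and $|\sigma|\le\alpha$, write $s_\sigma=u(x_0,t_0)+r\sigma$. Let $\Theta^\ep(\sigma)$ be the Gaussian integral of $\Gamma^\ep$ with centre $((x_0,s_\sigma/\ep),t_0)$ and radius $r$.

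Take a continuous function $0\le\chi\le1/\alpha$, supported in $[-\alpha,\alpha]$, with integral one. The vertical factor of the Gaussian acts in $\sigma$ as a mollifier of width $O(\ep)$. So \eqref{strict} gives
\[
\lim_{\ep\to0}\int\chi(\sigma)\Theta^\ep(\sigma)\,d\sigma=\int\varrho\,\chi(u_r)|\D u_r|\,dy+\int_{\rm wall}a\varrho\Big(\int_{-\infty}^{u_r}\chi\Big)d\Hs^n,
\]
where $\varrho=(4\pi)^{-n/2}e^{-|y|^2/4}$ and $u_r$ is evaluated at $\tau=-1$. As $r\to0$, the right side tends to the $\chi$-average of the Gaussian energies of the wedges $\mathbb H\cap\{-\beta\nu_0\cdot y>\sigma\}$. This average is $\Theta_0+O(\alpha)$.

For small $r$, and then small $\ep$, the intermediate value theorem provides $x^\ep\in\pM$ with $u^\ep(x^\ep,t_0)=s_\sigma$ and $|x^\ep-x_0|\le C\alpha r$. By \eqref{ratio}, moving the centre to this contact point changes $\Theta^\ep(\sigma)$ by $O(\alpha)$. Fix $\alpha$ so that both errors $O(\alpha)$, and $C\alpha$, are less than $\delta/8$.

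Since $\Theta^\ep$ is bounded below, Fatou's lemma and Chebyshev's inequality give a measurable set $J_r\subset[-\alpha,\alpha]$, with $|J_r|\ge c>0$, on which $\liminf_\ep\Theta^\ep(\sigma)<\Theta_0+\delta/2$. We discard the countably many $\sigma$ for which $\{u=s_\sigma\}$ has positive measure. For the remaining $\sigma\in J_r$, Proposition \ref{epsreg} applies along a subsequence of $\ep$. After vertical translation by $-s_\sigma/\ep$, the regions $\hat E^\ep$ converge to $\{u>s_\sigma\}\times\R$, and their free boundaries converge smoothly, as single graphs, inside the cylinder of that proposition. So all points of
\[
(M\cap B_{\delta r/2}(x_0))\times(t_0-\delta^2r^2/4,\,t_0)
\]
are regular for the level $s_\sigma$.

At each time in this interval, that level divides $\pM\cap B_{\delta r/2}(x_0)$ into two parts of measure at least $cr^n$. By the relative isoperimetric inequality, its $\Hs^{n-1}$-measure there is at least $cr^{n-1}$. By the coarea formula and the gradient bound, the levels $s_\sigma$ with $\sigma\in J_r$ cover a subset of the wall of measure at least $cr^n$. Integration in time completes the proof.
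\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{ident}, $\gamma_t\subset\{u(\cdot,t)=s\}\cap\pM$ for almost every $(s,t)$. The coarea formula on $\pM$ and the gradient bound give the integrability in (1). The same formula and Lemma \ref{regae} show that, for almost every $(s,t)$, the non-regular points of this level set are $\Hs^{n-1}$-null. This proves (1). In particular, $\gamma_t$ agrees up to an $\Hs^{n-1}$-null set with the reduced boundary of $\Omega_t=\{u(\cdot,t)>s\}\cap\pM$, whose outer conormal is $\mathbf n$.

Now apply the coarea formula to \eqref{Lq}, to the left side of \eqref{limid}, and to \eqref{rhs}. Since $g$ is arbitrary, we obtain the $L^q$ bounds for almost every $s$, and \eqref{young} for almost every $(s,t)$. The latter holds first for a countable dense set of $\psi$, and then for all $\psi$. Comparison with Definition \ref{flow} (1) shows that $h$ is the velocity of the flow. This proves (2).
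\end{proof}

\end{document}
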